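\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\renewcommand{\O}{\Omega}
\newcommand{\md}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\DM}{\mathcal{DM}^p_{\cR}}
\newcommand{\GDM}{\mathcal{GDM}^p_{\cR}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}[1]{\langle#1\rangle}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

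\title{Concentration effects generated by gradients\\ on nonsmooth domains and for arbitrary compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, up to the boundary, the DiPerna-Majda measures generated by gradients bounded in $L^p$, $1<p<\infty$, on every Lipschitz domain and for every metrizable compactification of $\R^{m\times n}$. Jensen-type inequalities alone suffice for this if the domain is piecewise $C^1$, or if the compactification is the one by the sphere. In the latter case the test functions are those whose recession function is quasiconvex at the boundary of all blow-ups of the domain. We show that in general no characterization by such inequalities exists, because the set of gradient measures need not be convex. The only obstruction consists of countably many bubbles at boundary points, and we describe these in terms of ordinary gradient Young measures.
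\end{abstract}

\section{Introduction}

A sequence which is merely bounded in $L^p$ may oscillate and it may concentrate. The measures of DiPerna and Majda \cite{dm} record both effects. They live on a compactification of the target space, and a finer compactification allows for more nonlinear integrands. A basic question in the calculus of variations is which of these measures arise from gradients. Kinderlehrer and Pedregal \cite{kp} answered it for oscillations. Fonseca, M\"uller, and Pedregal \cite{fmp} added concentrations inside the domain $\O$, for the compactification by the sphere, and Ka\l amajska and Kru\v z\'\i k \cite{kakr} treated all metrizable compactifications for sequences with prescribed boundary values. If the boundary values are free, new concentrations appear on $\partial\O$. Kru\v z\'\i k \cite{kruzik} characterized them for $C^1$ domains and the sphere by Jensen-type inequalities, tested by functions which are quasiconvex at the boundary in the sense of Ball and Marsden \cite{bama}. The most general result known to us for $1<p<\infty$ is due to Kr\"omer and Kru\v z\'\i k \cite{krkr}. It still needs a $C^1$ boundary, and it allows those compactifications whose continuous functions $v_0$ satisfy
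\begin{equation}\label{uc}
|v_0(s)-v_0(t)|\le\alpha\Big(\frac{|s-t|}{1+|s|+|t|}\Big)
\end{equation}
with a modulus of continuity $\alpha=\alpha_{v_0}$. This excludes $v_0(s)=\sin|s|$, for instance, and they point out that their arguments break down without it. For $p=1$, which we do not treat, see \cite{bkk,krri,seneci}.

One may expect that Jensen-type inequalities characterize gradient measures on every Lipschitz domain and for every compactification. To see the difficulty, consider the model concentration
$$w_k(y)=r_k\lambda_k\,\varphi\big((y-x_k)/r_k\big),\qquad x_k\to x\in\partial\O,\quad r_k\to0,\quad\lambda_k\to\infty,$$
whose mass is of order $\lambda_k^pr_k^n$. The inequalities in question do not distinguish a concentration from its multiples, so one must be able to reduce this mass without changing anything else. One can reduce $\lambda_k$ if the compactification does not notice, or $r_k$ if the domain does not notice. In general both are forbidden.

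We show that either possibility is enough. This removes \eqref{uc} from the theorem of \cite{krkr}, also on domains with edges, corners, or cracks, and it removes all smoothness of $\partial\O$ from the theorem of \cite{kruzik}, provided that $W^{1,p}(\O)$ embeds compactly into $L^p(\O)$. For Lipschitz domains and the sphere we identify the test functions through blow-ups. The boundary conditions for weak lower semicontinuity available there so far were formulated on $\O$ itself; see \cite{kroemer} and the discussion in \cite[Sect.~3]{kkkp}. We then disprove the general expectation and give the characterization which replaces it.

\subsection{Basic notation}

Throughout, $n\ge2$, $m\ge1$, $1<p<\infty$, and $\O\subset\R^n$ is a nonempty bounded open set. A Lipschitz domain is locally, after a rotation, the subgraph of a Lipschitz function. We write $\M:=\R^{m\times n}$, with the Euclidean norm, and Sobolev maps take values in $\R^m$. The $L^p$ norm is $\|\cdot\|_p$, the characteristic function of $E$ is $\chi_E$, and $M$ is the centered Hardy-Littlewood maximal operator. Measures other than the Lebesgue measure $\mathcal L^n$ are finite and nonnegative. We write $|\pi|$ for the total mass of $\pi$ and $\A{\pi,f}$ for $\int f\,\md\pi$. Convergence of measures is tested by bounded continuous functions. The constant $C$ may change from line to line.

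\subsection{Quasiconvex functions}

Let $v:\M\to\R$ be continuous with $|v|\le C(1+|\cdot|^p)$. It is quasiconvex if $|B|v(s)\le\int_Bv(s+\nabla\varphi)\,\md y$ for all $s\in\M$, all balls $B$, and all $\varphi\in W_0^{1,p}(B)$. Its quasiconvex envelope is $Qv$. Our test functions are defined by the following condition. It is modelled on Kr\"omer's quasi-subcritical growth from below \cite{kroemer,krkr}, but it looks only at concentrations of small mass.

\begin{definition}\label{def:sub}
For $x\in\bar\O$ and $t>0$ put
$$e_v(x,t):=\sup_{\delta>0}\ \inf_\varphi\int_\O\big(v(\nabla\varphi)-v(0)\big)\,\md y\ \le 0,$$
where $\varphi\in W^{1,p}(\O)$ vanishes outside $B(x,\delta)$, $\|\varphi\|_p\le\delta$, and $\|\nabla\varphi\|_p^p\le t+\delta$. We call $v$ subcritical at $x$ if $e_v(x,t)/t\to0$ as $t\to0$.
\end{definition}

It will be made explicit by means of two geometric notions. For quasiconvexity at the boundary on cones see also \cite{cck}.

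\begin{definition}
A point $x\in\bar\O$ is conical, with the open cone $T=tT$ ($t>0$), if there is a $C^1$ diffeomorphism $\Phi$ of a neighborhood $V$ of $0$ onto a neighborhood of $x$ with $\Phi(0)=x$, $\nabla\Phi(0)=\mathbb I$, and $\Phi(T\cap V)=\O\cap\Phi(V)$.
\end{definition}

Interior points are conical with $T=\R^n$, and points of a $C^1$ boundary are conical with a half-space. All points of a curvilinear polyhedron are conical.

\begin{definition}
Let $\O$ be Lipschitz and $x\in\bar\O$. A set $D$ is a tangent domain at $x$, written $D\in\cT(x)$, if there are $x_k\to x$ and $r_k\to0_+$ such that $D_k:=(\O-x_k)/r_k$ satisfies $\chi_{D_k}\to\chi_D$ in $L^1_{\rm loc}(\R^n)$.
\end{definition}

The centers $x_k$ are allowed to move. By the Arzel\`a-Ascoli theorem, every such sequence $(x_k,r_k)$ has a subsequence along which the limit exists. The limit is $\emptyset$, $\R^n$, or a rotated Lipschitz subgraph.

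\subsection{Young measures}

Let $\omega=\O$ or $\omega=\R^n$. A weakly* measurable family $\nu=\{\nu_x\}_{x\in\omega}$ of probability measures on $\M$ is called a {\it gradient Young measure} on $\omega$ if
\begin{itemize}
\item $\int_\omega\A{\nu_x,|\cdot|^p}\,\md x<\infty$,
\item $\int_\M s\,\nu_x(\md s)=\nabla u(x)$ a.e., where $u\in W^{1,p}(\O)$ or $u\in W^{1,p}_{\rm loc}(\R^n)$, respectively,
\item $v(\nabla u(x))\le\A{\nu_x,v}$ for a.a.\ $x$ and all quasiconvex $v$ with $|v|\le C(1+|\cdot|^p)$.
\end{itemize}
We use three known results.

\begin{theorem}[\cite{kp,fmp}]\label{KP}
The Young measure generated by the gradients of a bounded sequence in $W^{1,p}(\O)$, or by a sequence of gradients bounded in $L^p(\R^n)$, is a gradient Young measure. Conversely, let $\nu$ be a gradient Young measure on $\omega$ and let $P\subset\omega$ be a cube or a ball. Then there are $z_k\in W_0^{1,p}(P)$ with $\|z_k\|_p\to0$ such that $\{\nabla u+\nabla z_k\}$ generates $\nu$ on $P$ and $\{|\nabla z_k|^p\}$ is equiintegrable.
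\end{theorem}

\begin{lemma}[{\cite[Lemma 1.2]{fmp}}]\label{FMP}
Let $\{u_k\}$ be bounded in $W^{1,p}(\O)$. Along a subsequence there are $z_k\in W^{1,p}(\O)$ such that $\{|\nabla z_k|^p\}$ is equiintegrable and $|\{z_k\ne u_k\mbox{ or }\nabla z_k\ne\nabla u_k\}|\to0$.
\end{lemma}

\begin{lemma}[Lipschitz truncation \cite{af,eg}]\label{trunc}
Let $w\in W^{1,p}(\R^n)$ have compact support and put $O_a:=\{M|\nabla w|>a\}$ for $a>0$. There is a $Ca$-Lipschitz map $w^a$ with $w^a=w$ and $\nabla w^a=\nabla w$ a.e.\ outside $O_a$. Moreover,
\begin{gather}
\sup_{a>0}a^p|O_a|+\int_0^\infty a^p|O_a|\,\frac{\md a}{a}\le C\|\nabla w\|_p^p,\label{t1}\\
\|\nabla(w-w^a)-\chi_{O_a}\nabla w\|_p^p\le Ca^p|O_a|,\qquad\|w-w^a\|_p\le C|O_a|^{1/n}\|\nabla w\|_p.\label{t2}
\end{gather}
\end{lemma}

Here \eqref{t1} is the maximal theorem. The first estimate in \eqref{t2} is immediate. The second one follows from the first and from the inequality $\|z\|_p\le C|\{z\ne0\}|^{1/n}\|\nabla z\|_p$ for $z\in W^{1,p}(\R^n)$.

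\subsection{DiPerna-Majda measures}

Fix a metrizable compactification $X=\beta_{\cR}\M$ of $\M$. We identify $C(X)$ with the corresponding complete separable ring $\cR$ of bounded continuous functions on $\M$. The remainder $X_\infty:=X\setminus\M$ is compact. Put $\Upsilon^p_{\cR}:=\{v=v_0(1+|\cdot|^p);\ v_0\in\cR\}$; the symbols $v$ and $v_0$ are always related in this way. We denote by $\cQ(x)$ the set of all $v\in\Upsilon^p_{\cR}$ which are subcritical at $x$.

A bounded sequence $\{F_k\}\subset L^p(\O;\M)$ generates the DiPerna-Majda measure $(\sigma,\hat\nu)$, where $\sigma$ is a measure on $\bar\O$ and the $\hat\nu_x$ are probability measures on $X$, if
\begin{equation}\label{gen}
\lim_{k\to\infty}\int_\O h(x,F_k(x))\,\md x=\int_{\bar\O}\int_Xh_0(x,s)\,\hat\nu_x(\md s)\,\sigma(\md x)
\end{equation}
for all $h=h_0(1+|s|^p)$ with $h_0\in C(\bar\O\times X)$. The set of these pairs is $\DM$. We write $\GDM$ for the set of those generated by $\{\nabla u_k\}$, where $\{u_k\}$ is bounded in $W^{1,p}(\O)$ {\it and converges in $L^p(\O)$}. The last requirement is no restriction if $W^{1,p}(\O)$ embeds compactly into $L^p(\O)$, for instance if the boundary is continuous. On general open sets it cannot be dropped; see Example~\ref{book}.

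Testing \eqref{gen} with functions of compact support in $s$ gives
\begin{equation}\label{split}
\hat\nu_x(\md s)\sigma(\md x)=(1+|s|^p)\nu_x(\md s)\,\md x+\mu,\qquad\mu=\pi_x(\md s)\tau(\md x).
\end{equation}
Here $\nu$ is the Young measure of $\{F_k\}$ on $\O$, and the {\it concentration measure} $\mu$ is the part carried by $\bar\O\times X_\infty$. We have disintegrated it with $\tau:=\hat\nu_x(X_\infty)\sigma$ and probability measures $\pi_x$ on $X_\infty$. The sequence $\{|F_k|^p\}$ is equiintegrable if and only if $\mu=0$. The measures $\sigma$ and $\tau$ have the same atoms, and $\tau(\{x\})\pi_x=\sigma(\{x\})\hat\nu_x$ at an atom.

We call $\cR$ {\it dilation invariant} if there is $c\in(0,1)$ such that $v_0(cs)-v_0(s)\to0$ as $|s|\to\infty$ for all $v_0\in\cR$. The main example is the ring $\cS$ of the compactification by the sphere. The class $\Upsilon^p_{\cS}$ consists of the continuous $v$ with $v-v_\infty=o(|s|^p)$ for a continuous positively $p$-homogeneous $v_\infty$.

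Without \eqref{uc}, two sequences whose difference tends to zero in $L^p$ may generate different measures. The next lemma shows that an approximate gradient is nevertheless as good as a gradient. Its construction is that of Alberti's Lusin-type theorem \cite{alberti}.

\begin{lemma}\label{corr}
Let $\{F_k\}$ be bounded in $L^p(\O;\M)$, $u_k\in W^{1,p}(\O)$, and $\|F_k-\nabla u_k\|_p\to0$. Then there are $y_k\in C_c^\infty(\O)$ with $y_k\to0$ in $W^{1,p}(\O)$ such that, for every $h$ as in \eqref{gen},
$$h(\cdot,\nabla u_k+\nabla y_k)-h(\cdot,F_k)\to0\quad\mbox{in }L^1(\O).$$
Moreover, $y_k$ vanishes outside the $1/k$-neighborhood of $\{F_k\ne\nabla u_k\}$.
\end{lemma}

\begin{pf}
Fix $k$ and put $G:=F_k-\nabla u_k$ and $\eta:=\|G\|_p$. We may assume $0<\eta<1$. Choose $\zeta\in C_c^\infty((0,1)^n;[0,1])$ which equals one on a cube $P'$ of measure $1-\eta$ and satisfies $|\nabla\zeta|\le C/\eta$. For $l\in\N$ consider the cubes $P=a+(0,1/l)^n$, $a\in\mathbb Z^n/l$. On each $P\subset\O$ let $G^l$ be the mean of $G$ over $P$ and put
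$$y^l(x):=\zeta(l(x-a))\,G^l(x)(x-a).$$
Elsewhere let both be zero. Let $E^l$ be the part of $\O$ not covered by the cubes $a+P'/l$. Then $\nabla y^l=G^l$ outside $E^l$, and $|\nabla y^l|\le C|G^l|/\eta$ on $E^l$, which occupies the fraction $\eta$ of each $P\subset\O$. Hence
$$\|y^l\|_p\le C\eta/l,\qquad\|\nabla y^l\|_p^p\le C\eta^{1-p}\|G\|_p^p=C\eta.$$
As $l\to\infty$ we have $\chi_{E^l}\to\eta$ weakly* in $L^\infty$. Also $G^l\to G$ in $L^p$, and so $h(\cdot,\nabla u_k+G^l)\to h(\cdot,F_k)$ in $L^1$. Therefore
\begin{align*}
\limsup_{l\to\infty}\|h(\cdot,\nabla u_k+\nabla y^l)-h(\cdot,F_k)\|_1
&\le C\|h_0\|_\infty\limsup_{l\to\infty}\int_{E^l}\big(1+|F_k|^p+|\nabla u_k|^p+|\nabla y^l|^p\big)\md x\\
&\le C\|h_0\|_\infty\,\eta,
\end{align*}
with $C$ independent of $k$. Take $y_k:=y^l$ with $l>k\sqrt n$ so large that this bound holds, up to $1/k$, for the first $k$ members of a dense sequence in $C(\bar\O\times X)$.
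\end{pf}

\section{Main results}

For $(\sigma,\hat\nu)\in\DM$ and $x\in\bar\O$ we consider the conditions
\begin{gather}
\mbox{the Young measure $\nu$ in \eqref{split} is a gradient Young measure on $\O$,}\label{G}\\
0\le\int_{X_\infty}\frac{v(s)}{1+|s|^p}\,\hat\nu_x(\md s)\quad\mbox{for all }v\in\cQ(x).\label{J}
\end{gather}

\begin{theorem}\label{main}
Let $\O$ be any bounded open set, let the compactification be arbitrary, and let $(\sigma,\hat\nu)\in\DM$.

{\rm(a)} If \eqref{G} holds and \eqref{J} holds for $\sigma$-a.a.\ $x\in\bar\O$, then $(\sigma,\hat\nu)\in\GDM$.

{\rm(b)} If $(\sigma,\hat\nu)\in\GDM$, then \eqref{G} holds and \eqref{J} holds for $\sigma$-a.a.\ $x\in\bar\O$ which are not atoms of $\sigma$. It also holds at an atom $x$ if $x$ is conical or if $\cR$ is dilation invariant.

{\rm(c)} Let $x$ be conical with cone $T$ and put $T_1:=T\cap B(0,1)$. A function $v\in\Upsilon^p_{\cR}$ belongs to $\cQ(x)$ if and only if for every $\eps>0$
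\begin{equation}\label{qscb}
\inf\Big\{\int_{T_1}\big(v(\nabla\varphi)+\eps|\nabla\varphi|^p\big)\md y;\ \varphi\in W^{1,p}(T_1),\ \varphi=0\mbox{ near }\partial B(0,1)\Big\}>-\infty.
\end{equation}
\end{theorem}

Thus \eqref{G} and \eqref{J} characterize $\GDM$ for every compactification if all points of $\bar\O$ are conical, and on every bounded open set if $\cR=\cS$. At interior points, (c) shows that \eqref{J} is equivalent to the same inequality for all $v\in\Upsilon^p_\cR$ with $Qv>-\infty$. On a half-space, \eqref{qscb} is the boundary condition of \cite{krkr}.

The next theorem makes the test functions explicit on Lipschitz domains.

\begin{theorem}\label{tangent}
Let $\O$ be a bounded Lipschitz domain, $\cR=\cS$, $x\in\bar\O$, and $v\in\Upsilon^p_{\cS}$. Then $v\in\cQ(x)$ if and only if
\begin{equation}\label{qcD}
\int_Dv_\infty(\nabla\varphi)\,\md y\ge0\quad\mbox{for all $D\in\cT(x)$ and all $\varphi\in C_c^\infty(\R^n;\R^m)$.}
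\end{equation}
\end{theorem}

At a point of a $C^1$ boundary, \eqref{qcD} says that $v_\infty$ is quasiconvex at the boundary at zero, and we recover the characterization of \cite{kruzik}. Its lower semicontinuity theorem extends as well.

\begin{corollary}\label{lsc}
Let $\O$ be a bounded Lipschitz domain, let $0\le g\in C(\bar\O)$ with $g>0$ on $\partial\O$, and let $v\in\Upsilon^p_{\cS}$ be quasiconvex. Then $I(u):=\int_\O g\,v(\nabla u)\,\md x$ is sequentially weakly lower semicontinuous on $W^{1,p}(\O)$ if and only if \eqref{qcD} holds for every $x\in\partial\O$.
\end{corollary}

The exception for atoms in Theorem~\ref{main}(b) is a real one, and no other choice of test functions removes it.

\begin{theorem}\label{counter}
Let $m=n\ge2$ and $1<p<\infty$. There is a bounded Lipschitz domain $\O$, whose boundary is differentiable at $0\in\partial\O$ with outer normal $e_n$, such that the following holds.

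{\rm(a)} There are a rotation invariant ring $\cR$ whose elements satisfy \eqref{uc}, a family $\hat\nu$, and $t_1>0$ such that $(\mathcal L^n+t\delta_0,\hat\nu)\in\DM$ for all $t\ge0$, and this pair belongs to $\GDM$ for $t=0$ and $t=t_1$ but not for small $t>0$.

{\rm(b)} For $\cR=\cS$, some gradient measure with an atom at $0$ violates the inequality in \eqref{J} at $x=0$ for a $p$-homogeneous function which is quasiconvex at the boundary at zero with respect to $e_n$.
\end{theorem}

By (a), the set $\GDM$ need not be convex, and it cannot be described by conditions on $\nu$ together with pointwise conditions on $\hat\nu_x$. By (b), the tangent domains in Theorem~\ref{tangent} cannot be replaced by the tangent half-space, even where it exists.

It remains to describe the atoms. Let $\O$ be Lipschitz, $x_k\to x\in\partial\O$, $r_k\to0_+$, and $\lambda_k:=r_k^{-n/p}$. After passing to a subsequence, the sets $D_k=(\O-x_k)/r_k$ converge to some $D\in\cT(x)$, and the graphs $\Gamma_k:=\{(s,\lambda_ks);\ s\in\M\}$ converge to a closed set $\Gamma\subset\M\times X$ in the sense of Kuratowski. This means that every point of $\Gamma$ is a limit of points of $\Gamma_k$, and that every cluster point of a sequence of such points lies in $\Gamma$. We call $(D,\Gamma)$ a {\it blow-up} at $x$.

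\begin{definition}\label{def:bubble}
Let $(D,\Gamma)$ be a blow-up at $x$ and let $\tilde\nu$ be a gradient Young measure on $\R^n$. If $\gamma$ is a measure carried by $\Gamma$ whose first marginal is $\gamma_1(\md s)=|s|^p\int_D\tilde\nu_y(\md s)\,\md y$, then the second marginal of $\gamma$ is called a bubble at $x$.
\end{definition}

Since $\gamma_1(\{0\})=0$, a bubble is carried by $X_\infty$.

\begin{theorem}\label{full}
Let $\O$ be a bounded Lipschitz domain, let the compactification be arbitrary, and let $(\sigma,\hat\nu)\in\DM$. Then $(\sigma,\hat\nu)\in\GDM$ if and only if the following three conditions hold:

{\rm(i)} \eqref{G} is satisfied;

{\rm(ii)} \eqref{J} is satisfied for $\sigma$-a.a.\ $x\in\bar\O$ other than the atoms of $\sigma$ on $\partial\O$;

{\rm(iii)} at every atom $x\in\partial\O$ we have
$$\sigma(\{x\})\hat\nu_x=\pi^0+\sum_j\beta_j$$
with at most countably many bubbles $\beta_j$ at $x$ and a measure $\pi^0$ on $X_\infty$ such that $\A{\pi^0,v_0}\ge0$ for all $v\in\cQ(x)$.
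\end{theorem}

\section{Necessary conditions}

For $F\in L^p(\O;\M)$ define a measure $[F]$ on $\bar\O\times X$ and a seminorm $\Delta(F)$ by
$$\A{[F],h_0}:=\int_\O h_0(x,F)|F|^p\,\md x,\qquad\Delta(F):=\inf_{w\in W^{1,p}(\O)}\big(\|w\|_p+\|F-\nabla w\|_p\big).$$
Note that $[F+F']=[F]+[F']$ if $|F||F'|=0$ a.e. Let $\cC$ be the set of all measures $\mu$ carried by $\bar\O\times X_\infty$ such that
\begin{equation}\label{defC}
[F_k]\to\mu\quad\mbox{and}\quad\Delta(F_k)\to0\quad\mbox{for some sequence }\{F_k\}.
\end{equation}
Such a sequence is bounded in $L^p$, and $\|\chi_{\{|F_k|\le R\}}F_k\|_p\to0$ for every $R$. Hence $|\{|F_k|>1\}|\to0$. Replacing $F_k$ by $\chi_{\{|F_k|>1\}}F_k$, we may assume that $|\{F_k\ne0\}|\to0$.

\begin{lemma}\label{semi}
The set $\cC$ is closed under limits, under sums, and under restriction to $E\times X_\infty$ for Borel sets $E$.
\end{lemma}

\begin{pf}
Closedness follows by diagonalization. Let $\{F_k\}$ and $\{F_k'\}$ produce $\mu$ and $\mu'$, with $E_k:=\{F_k'\ne0\}$ and $|E_k|\to0$. Passing to a subsequence of $\{F'_k\}$ only, we get $\|\chi_{E_k}F_k\|_p\to0$. Then $\chi_{\O\setminus E_k}F_k+F_k'$ produces $\mu+\mu'$.

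Let $\tau$ be the first marginal of $\mu$ and let $E$ be open with $\tau(\partial E)=0$. Then $[\chi_EF_k]$ converges to the restriction of $\mu$. Take $w_k$ with $\|w_k\|_p+\|F_k-\nabla w_k\|_p\to0$ and $\zeta\in C_c^\infty(E;[0,1])$. Testing with $\zeta w_k$ gives
$$\limsup_{k\to\infty}\Delta(\chi_EF_k)^p\le\int(\chi_E-\zeta)^p\,\md\tau,$$
and the right-hand side can be made arbitrarily small. Every Borel set is approximated in $\tau$-measure by such sets $E$, and $\cC$ is closed.
\end{pf}

\begin{proposition}\label{nec1}
If $(\sigma,\hat\nu)\in\GDM$, then \eqref{G} holds and $\mu\in\cC$.
\end{proposition}

\begin{pf}
Let $\{\nabla u_k\}$ be a generating sequence with $u_k\to u$ in $L^p$. Theorem~\ref{KP} gives \eqref{G}. Take $z_k$ from Lemma~\ref{FMP} and let $E_k$ be the exceptional set there. The Poincar\'e inequality and Rellich's theorem on balls give $z_k\to u$ in $L^p_{\rm loc}(\O)$. Choose $\zeta_k\in C_c^\infty(\O;[0,1])$ tending to one pointwise, but so slowly that $\|\zeta_k(z_k-u)\|_p+\|(z_k-u)\otimes\nabla\zeta_k\|_p\to0$. Then $w_k:=u_k-u-\zeta_k(z_k-u)\to0$ in $L^p$. By equiintegrability,
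$$\nabla w_k-\chi_{E_k}\nabla u_k=-\chi_{E_k}\nabla z_k+(1-\zeta_k)(\nabla z_k-\nabla u)-(z_k-u)\otimes\nabla\zeta_k\to0\quad\mbox{in }L^p.$$
So $\Delta(\chi_{E_k}\nabla u_k)\to0$. Now $[\nabla u_k]=[\chi_{E_k}\nabla u_k]+[\chi_{\O\setminus E_k}\nabla z_k]$. Cluster points of the first term are carried by $\bar\O\times X_\infty$, and those of the second term do not charge this set. Hence the first term converges to $\mu$.
\end{pf}

We now localize. For $x\in\bar\O$ put
$$\cC_x:=\{\pi;\ \delta_x\otimes\pi\in\cC\},\qquad\cK_x:=\{\pi;\ t\pi\in\cC_x\mbox{ for all }t>0\}.$$
By Lemma~\ref{semi}, $\cC_x$ is a closed additive semigroup and $\cK_x$ is a closed convex cone. Moreover,
\begin{equation}\label{div}
\rho_j\in\cC_x,\quad t_j\to0_+,\quad\rho_j/t_j\to\pi\qquad\Longrightarrow\qquad\pi\in\cK_x,
\end{equation}
because $\lfloor t/t_j\rfloor\rho_j\to t\pi$.

We say that a bounded sequence $\{w_k\}\subset W^{1,p}(\O)$ {\it shrinks to $x$} if $\|w_k\|_p\to0$ and $w_k=0$ outside $B(x,\delta_k)$, where $\delta_k\to0$. It {\it produces} $\pi$ if $[\nabla w_k]\to\delta_x\otimes\pi$. Every shrinking sequence has a subsequence which produces some $\pi\in\cC_x$, and along it
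\begin{equation}\label{lim}
\int_\O\big(v(\nabla w_k)-v(0)\big)\,\md y\to\A{\pi,v_0}\quad\mbox{for all }v\in\Upsilon^p_\cR.
\end{equation}

\begin{lemma}\label{dual}
{\rm(a)} Every $\pi\in\cC_x$ is produced by a sequence shrinking to $x$.

{\rm(b)} For $v\in\Upsilon^p_\cR$ we have $e_v(x,t)=\min\{\A{\pi,v_0};\ \pi\in\cC_x,\ |\pi|\le t\}$.

{\rm(c)} A function $v\in\Upsilon^p_\cR$ lies in $\cQ(x)$ if and only if $\A{\pi,v_0}\ge0$ for all $\pi\in\cK_x$. A measure $\pi$ on $X_\infty$ lies in $\cK_x$ if and only if $\A{\pi,v_0}\ge0$ for all $v\in\cQ(x)$.
\end{lemma}

\begin{pf}
(a) Let $[F_k]\to\delta_x\otimes\pi$ and $\|w_k\|_p+\|F_k-\nabla w_k\|_p\to0$. Choose $\delta_k\to0$ so slowly that $\|w_k\|_p/\delta_k\to0$ and $\int_{\O\setminus B(x,\delta_k)}|F_k|^p\,\md y\to0$. Let $\zeta_k\in C_c^\infty(B(x,2\delta_k);[0,1])$ equal one on $B(x,\delta_k)$, with $|\nabla\zeta_k|\le2/\delta_k$. Now apply Lemma~\ref{corr} to $\chi_{B(x,\delta_k)}F_k$ and $\zeta_kw_k$.

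(b) If $\pi\in\cC_x$ and $|\pi|\le t$, the sequence from (a) is eventually admissible in Definition~\ref{def:sub} for each $\delta$. So $e_v(x,t)\le\A{\pi,v_0}$ by \eqref{lim}. Conversely, almost minimizers for $\delta=1/k$ shrink to $x$, and a subsequence produces a measure for which equality holds.

(c) If $v\in\cQ(x)$ and $0\ne\pi\in\cK_x$, then $\A{\pi,v_0}\ge e_v(x,t|\pi|)/t\to0$ as $t\to0$. If $v\notin\cQ(x)$, then (b) provides $\eps>0$, $t_j\to0$, and $\rho_j\in\cC_x$ with $|\rho_j|\le t_j$ and $\A{\rho_j,v_0}\le-\eps t_j$. By \eqref{div}, a cluster point $\pi$ of $\rho_j/t_j$ lies in $\cK_x$, and $\A{\pi,v_0}\le-\eps$. This proves the first statement. The second one follows by the Hahn-Banach theorem, as in \cite{fmp,kruzik}, since every continuous function on $X_\infty$ extends to an element of $\cR$.
\end{pf}

In particular, \eqref{J} holds at $x$ if and only if $\hat\nu_x(X_\infty)=0$ or $\pi_x\in\cK_x$.

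\begin{proposition}\label{nec2}
If $\mu=\pi_x(\md s)\tau(\md x)\in\cC$, then $\tau(\{x\})\pi_x\in\cC_x$ at every atom of $\tau$, and $\pi_x\in\cK_x$ for $\tau$-a.a.\ other $x$.
\end{proposition}

\begin{pf}
The first statement is part of Lemma~\ref{semi}. Let $\mu_{x,r}\in\cC$ be the restriction of $\mu$ to $B(x,r)\times X_\infty$. Apply the Lebesgue-Besicovitch theorem \cite{eg} to $y\mapsto\A{\pi_y,v_0}$ for a countable dense set of functions $v_0$. It gives $\mu_{x,r}/\tau(B(x,r))\to\delta_x\otimes\pi_x$ as $r\to0$, for $\tau$-a.a.\ $x$. If $x$ is not an atom, then $\tau(B(x,r))\to0$. Hence, for every $t>0$, the measures $\lfloor t/\tau(B(x,r))\rfloor\mu_{x,r}\in\cC$ converge to $t\,\delta_x\otimes\pi_x$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}(b) and (c)]
In view of Propositions~\ref{nec1} and \ref{nec2}, part (b) follows once we show that $\cC_x=\cK_x$ in the two cases listed there. By \eqref{div} it is enough to find $\theta\in(0,1)$ with $\theta\cC_x\subset\cC_x$. Let $\{w_k\}$ shrink to $x$ and produce $\pi$. If $\cR$ is dilation invariant, then $\{cw_k\}$ produces $c^p\pi$, and we are done.

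Let $x$ be conical. On $T_1$ consider $F_k:=(\nabla w_k)\circ\Phi$, extended by zero. As $\nabla\Phi\to\mathbb I$ uniformly on the supports, we have $\|F_k-\nabla(w_k\circ\Phi)\|_p\to0$, $\|w_k\circ\Phi\|_p\to0$, and $[F_k]\to\delta_0\otimes\pi$. So $\pi$ belongs to the set $\cC_0$ formed for the open set $T_1$. The same argument with $\Phi^{-1}$ shows that these two semigroups coincide. We may therefore assume that $\O=T_1$ and $x=0$. Then $\{\frac12w_k(2\,\cdot)\}$ produces $2^{-n}\pi$. This proves (b).

For (c) we must show, by Lemma~\ref{dual}(c), that \eqref{qscb} holds if and only if $\A{\pi,v_0}\ge0$ for all $\pi\in\cC_0$. Assume \eqref{qscb} and denote the infimum by $-C_\eps$. Let $\{w_k\}$ produce $\pi$ and vanish outside $B(0,\delta_k/2)$. Testing with $w_k(\delta_k\,\cdot)/\delta_k$ gives
$$\int_{T\cap B(0,\delta_k)}\big(v(\nabla w_k)+\eps|\nabla w_k|^p\big)\md y\ge-C_\eps\delta_k^n.$$
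So $\A{\pi,v_0}\ge-\eps|\pi|$ for every $\eps>0$.

Conversely, let the integrals in \eqref{qscb} tend to $-\infty$ along $\{\varphi_k\}$ for some $\eps$. Then $\delta_k:=\|\nabla\varphi_k\|_p^{-p/n}\to0$. The maps $w_k:=\delta_k\varphi_k(\cdot/\delta_k)$, extended by zero, satisfy $\|\nabla w_k\|_p=1$. Hardy's inequality along the rays of $T$ gives $\|w_k\|_p\le C\delta_k$. So a subsequence produces some $\pi\in\cC_0$, and $\A{\pi,v_0}\le-\eps$ by \eqref{lim}.
\end{pf}

\section{Sufficient conditions}

Theorem~\ref{main}(a) is contained in the following proposition, by Lemma~\ref{dual}(c).

\begin{proposition}\label{suff}
Let $(\sigma,\hat\nu)\in\DM$ satisfy \eqref{G}. If $\tau(\{x\})\pi_x\in\cC_x$ at every atom of $\tau$ and $\pi_x\in\cK_x$ for $\tau$-a.a.\ other $x$, then $(\sigma,\hat\nu)\in\GDM$.
\end{proposition}

\begin{pf}
We first show that $\mu\in\cC$. By Lemma~\ref{semi}, the probability measures all of whose positive multiples lie in $\cC$ form a compact convex set. It contains $\delta_x\otimes\pi_x$ for almost every $x$ with respect to the nonatomic part of $\tau$. If this part is nonzero, the set also contains the corresponding average, by the Hahn-Banach theorem. Hence the nonatomic part of $\mu$ lies in $\cC$. The atoms are added by Lemma~\ref{semi}. Take $F_k$ as in \eqref{defC} with $E_k:=\{F_k\ne0\}$, $|E_k|\to0$, and take $w_k$ with $\|w_k\|_p+\|F_k-\nabla w_k\|_p\to0$.

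Next, cover $\O$ up to a null set by disjoint open cubes. Apply Theorem~\ref{KP} on the first $j$ cubes, keep $u$ unchanged on the others, let $j\to\infty$, and diagonalize. This gives $z_k\in W^{1,p}(\O)$ with $z_k\to u$ in $L^p$ such that $\{\nabla z_k\}$ generates the first term of \eqref{split}. In particular, $\{|\nabla z_k|^p\}$ is equiintegrable.

The fields $H_k:=\chi_{\O\setminus E_k}\nabla z_k+F_k$ then generate $(\sigma,\hat\nu)$, and $\|H_k-\nabla(z_k+w_k)\|_p\to0$. Lemma~\ref{corr} replaces them by the gradients of maps which converge to $u$ in $L^p$.
\end{pf}

\begin{proposition}\label{bubbles}
Let $\O$ be Lipschitz. Every bubble $\beta$ at $x$ belongs to $\cC_x$.
\end{proposition}

\begin{pf}
We use the notation of Definition~\ref{def:bubble}, and we let $\nabla U$ be the barycenter of $\tilde\nu$. For $H\in L^p(\R^n;\M)$ let $\gamma_H$ be the image under $H$ of the measure $\chi_D|H|^p\mathcal L^n$. Apply Theorem~\ref{KP} on $B(0,R)$ and let $R\to\infty$. This shows that $\gamma_1$ is a limit of measures $\gamma_H$ with $H=\nabla(U+z)$, where $z\in W^{1,p}(\R^n)$ has compact support. Each such $H$ is a limit in $L^p(\R^n)$ of gradients of maps in $C_c^\infty(\R^n)$, as one sees by subtracting means over large annuli and cutting off.

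Fix $0<\eps<1/2$. Choose finitely many disjoint Borel sets $S_i\subset\M\setminus\{0\}$ such that
$$\gamma_1(S_i)>0=\gamma_1(\partial S_i),\qquad|s-s'|\le\eps|s|\ \mbox{ for }s,s'\in S_i,\qquad\gamma_1\big(\M\setminus\textstyle\bigcup_iS_i\big)<\eps.$$
Then choose $H$ as above with $|\gamma_H(S_i)/\gamma_1(S_i)-1|<\eps$ for all $i$ and $\gamma_H(\M\setminus\bigcup_iS_i)<\eps$. Partition $X$ into finitely many Borel sets $X_l$ of diameter less than $\eps$.

We consider only pairs $(i,l)$ with $c_{il}:=\gamma(S_i\times X_l)>0$, and for them we pick $(s_{il},\xi_{il})\in\Gamma\cap(S_i\times X_l)$. Split $D\cap\{H\in S_i\}$ into sets $E_{il}$ with $\int_{E_{il}}|H|^p\,\md y=c_{il}\gamma_H(S_i)/\gamma_1(S_i)$. Then $G:=\sum s_{il}\chi_{E_{il}}$ satisfies
$$\|G-H\|^p_{L^p(D)}\le C\eps,\qquad|s_{il}|^p|E_{il}|=(1+O(\eps))\,c_{il}.$$
By the definition of $\Gamma$ there are $s_{il}^k\to s_{il}$ with $\lambda_ks^k_{il}\to\xi_{il}$ in $X$. Put $G_k:=\sum s_{il}^k\chi_{E_{il}}$ and $F_k(y):=\lambda_kG_k((y-x_k)/r_k)$ for $y\in\O$. As $\lambda_k^pr_k^n=1$ and $D_k\to D$,
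$$[F_k]\to\delta_x\otimes\beta_\eps,\qquad\beta_\eps:=\sum_{i,l}|s_{il}|^p|E_{il}|\,\delta_{\xi_{il}}.$$
For $V\in C_c^\infty(\R^n)$, testing with $r_k\lambda_kV((\cdot-x_k)/r_k)$ gives $\limsup_k\Delta(F_k)\le\|G-\nabla V\|_{L^p(D)}$. Letting $\nabla V\to H$ we get $\limsup_k\Delta(F_k)\le C\eps^{1/p}$. Finally, $\beta_\eps\to\beta$ as $\eps\to0$, so a diagonal sequence satisfies \eqref{defC} for $\delta_x\otimes\beta$.
\end{pf}

\section{Proofs of Theorems~\ref{tangent}, \ref{counter}, and \ref{full}}

On a Lipschitz domain we extend sequences shrinking to a boundary point by reflection across the graph. The extensions are bounded in $W^{1,p}(\R^n)$, and their supports still shrink to that point. At interior points we extend by zero.

\begin{pf}[Proof of Theorem~\ref{tangent}]
Since $\cC_x=\cK_x$ for $\cR=\cS$, we have $v\in\cQ(x)$ if and only if
\begin{equation}\label{shr}
\liminf_{k\to\infty}\int_\O v_\infty(\nabla w_k)\,\md y\ge0\quad\mbox{for every $\{w_k\}$ shrinking to $x$.}
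\end{equation}
If $D_k\to D$, the maps
\begin{equation}\label{test}
w_k(y):=r_k^{1-n/p}\varphi((y-x_k)/r_k)
\end{equation}
shrink to $x$, and $\int_\O v_\infty(\nabla w_k)\,\md y\to\int_Dv_\infty(\nabla\varphi)\,\md y$. So \eqref{shr} implies \eqref{qcD}.

Now assume \eqref{qcD}. By density it holds for all compactly supported Lipschitz $\varphi$. A general $w_k$ involves unboundedly many scales, so we cut it into pieces each of which sees only one.

\smallskip\noindent{\it Step 1: one piece.} Let $\alpha(\delta)\ge0$ be the least number such that
$$\int_\O v_\infty(\nabla\psi)\,\md y\ge-\alpha(\delta)L^p|B|$$
whenever $B\subset B(x,\delta)$ is a ball and $\psi$ is an $L$-Lipschitz map on $\R^n$ vanishing outside $B$. We claim that $\alpha(\delta)\to0$ as $\delta\to0$. By homogeneity we may take $L=1$. Let $\psi_k$ be such maps for balls $B(x_k,r_k)$ shrinking to $x$, and put $\varphi_k:=\psi_k(x_k+r_k\,\cdot)/r_k$. Along a subsequence $D_k\to D\in\cT(x)$, and
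$$r_k^{-n}\int_\O v_\infty(\nabla\psi_k)\,\md y=\int_{D_k}v_\infty(\nabla\varphi_k)\,\md y\ge\int_Dv_\infty(\nabla\varphi_k)\,\md y-C|(D_k\triangle D)\cap B(0,1)|.$$
The first term on the right is nonnegative and the second tends to zero, which proves the claim.

\smallskip\noindent{\it Step 2: cutting in space.} Let $\psi$ be $L$-Lipschitz, let $O:=\{\psi\ne0\}\subset B(x,\delta)$, and let $0<\theta<1$. We show that
\begin{equation}\label{step2}
\int_\O v_\infty(\nabla\psi)\,\md y\ge-CL^p|O|\big(\theta^{-1}\alpha(C\theta^{-1/n}\delta)+\varpi(\theta)\big),
\end{equation}
where $\varpi$ depends only on $v_\infty$ and the dimensions, and $\varpi(\theta)\to0$ as $\theta\to0$.

The open set $O':=\{M\chi_O>\theta\}$ satisfies $O\subset O'\subset B(x,C\theta^{-1/n}\delta)$ and $|O'|\le C|O|/\theta$. For $y\in O$ let $d\le d'$ be the distances of $y$ to the complements of $O$ and $O'$, and take $z\notin O'$ with $|z-y|=d'$. Since $B(y,d)\subset O\cap B(z,2d')$, we have $(d/2d')^n\le\theta$. Hence
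$$|\psi(y)|\le Ld\le2L\theta^{1/n}d'.$$
A Whitney covering of $O'$ provides balls $B_i\subset O'$ of bounded overlap and functions $0\le\zeta_i\in C_c^1(B_i)$ with $\sum_i\zeta_i^p=1$ on $O'$ and $|\nabla\zeta_i|\le C/\dist(\cdot,\R^n\setminus O')$. (This is the $p$-homogeneous analogue of the IMS localization \cite{cfks}.) Then $|\psi\otimes\nabla\zeta_i|\le CL\theta^{1/n}$, and $\zeta_i\psi$ is $CL$-Lipschitz. By homogeneity, $\sum_iv_\infty(\zeta_i\nabla\psi)=v_\infty(\nabla\psi)$ a.e. Uniform continuity of $v_\infty$ on bounded sets and the bounded overlap give
$$\sum_i\big|v_\infty(\nabla(\zeta_i\psi))-v_\infty(\zeta_i\nabla\psi)\big|\le L^p\varpi(\theta)\chi_O\quad\mbox{a.e.}$$
We integrate over $\O$, apply Step 1 to each $\zeta_i\psi$, and use $\sum_i|B_i|\le C|O|/\theta$. This proves \eqref{step2}.

\smallskip\noindent{\it Step 3: cutting in amplitude.} Let $\{w_k\}$ shrink to $x$. Fix $\eps>0$, $\Lambda>1$, and $\theta$, and apply Lemma~\ref{trunc} to $w=w_k$. As the supports shrink and $\|\nabla w_k\|_1\to0$, the closure of $O_1$ lies in $B(x,\delta_k)$ for some $\delta_k\to0$. Put $a_j:=a_0\Lambda^j$ for $j\ge0$. Averaging over $a_0\in[1,\Lambda]$ with respect to $\md a_0/a_0$ and using \eqref{t1}, we find $a_0$ such that
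$$\sum_{j\ge0}a_j^p|O_{a_j}|\le\frac{C}{\log\Lambda}.$$
Let $\psi_j:=w_k^{a_{j+1}}-w_k^{a_j}$ and $E_j:=O_{a_j}\setminus O_{a_{j+1}}$. The map $\psi_j$ is $C\Lambda a_j$-Lipschitz and vanishes a.e.\ outside $O_{a_j}$. By \eqref{t2},
$$\sum_j\|\nabla\psi_j-\chi_{E_j}\nabla w_k\|_p^p\le\frac C{\log\Lambda}.$$
Continuity and homogeneity give $|v_\infty(s)-v_\infty(s')|\le\eps|s|^p+C_\eps|s-s'|^p$. Outside $O_{a_0}$ we have $|\nabla w_k|\le\Lambda$, so this region contributes $o(1)$ as $k\to\infty$. Together with \eqref{step2} we obtain
\begin{align*}
\int_\O v_\infty(\nabla w_k)\,\md y&\ge\sum_j\int_\O v_\infty(\nabla\psi_j)\,\md y-C\eps-\frac{CC_\eps}{\log\Lambda}-o(1)\\
&\ge-\frac{C\Lambda^p}{\log\Lambda}\big(\theta^{-1}\alpha(C\theta^{-1/n}\delta_k)+\varpi(\theta)\big)-C\eps-\frac{CC_\eps}{\log\Lambda}-o(1).
\end{align*}
Letting $k\to\infty$, $\theta\to0$, $\Lambda\to\infty$, and $\eps\to0$, in this order, gives \eqref{shr}.
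\end{pf}

\begin{pf}[Proof of Corollary~\ref{lsc}]
For the maps \eqref{test}, $I(w_k)-I(0)\to g(x)\int_Dv_\infty(\nabla\varphi)\,\md y$. So \eqref{qcD} is necessary. If it holds on $\partial\O$, then $v\in\cQ(x)$ for all $x\in\bar\O$, by Theorem~\ref{tangent} at the boundary and by Theorem~\ref{main}(c) inside. Let $u_k\rightharpoonup u$, and pass to a subsequence which realizes $\liminf I(u_k)$ and generates $(\sigma,\hat\nu)$. By \eqref{split} and Theorem~\ref{main}(b),
$$\lim_{k\to\infty}I(u_k)=\int_\O g\A{\nu_x,v}\,\md x+\int_{\bar\O}g\A{\pi_x,v_0}\,\md\tau\ge I(u).$$
\end{pf}

\begin{pf}[Proof of Theorem~\ref{counter}]
We attach to a cube a sparse sequence of slender teeth. They can rotate at little cost in the symmetric part of the gradient, and the ring will tie the amplitude of such a rotation to the size of the tooth.

The constant in Korn's inequality $\|\nabla\varphi-(\nabla\varphi)_P\|_{L^p(P)}\le C\|\sym\nabla\varphi\|_{L^p(P)}$, where $(\cdot)_P$ is the mean, depends only on $n$, $p$, and the John constant of $P$ \cite{drs}. So there is $K_0=K_0(n,p)$ such that
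\begin{equation}\label{korn}
\int_P|\nabla\varphi|^p\,\md y\le K_0\int_P|\sym\nabla\varphi|^p\,\md y+K_0|P|^{1-p}\Big(\int_P|\nabla\varphi|\,\md y\Big)^p
\end{equation}
for all $\varphi\in W^{1,p}(P;\R^n)$ and all bounded convex open $P$ whose diameter is at most $10\sqrt n$ times the inradius. Put $K:=3^pK_0$ and fix an integer $N>1+2^n4^pK$.

\smallskip\noindent{\it Step 1: the domain and the ring.} Let $P_0:=(-1,1)^{n-1}\times(-2,0)$ and
$$Z:=\{(y',y_n);\ 0\le y_n<N,\ |y'|<2-y_n/N\},\qquad Z^i:=Z\cap\{i-1<y_n<i\},\quad1\le i\le N.$$
If $c_n$ is the volume of the unit ball in $\R^{n-1}$, then $c_n\le|Z^i|\le2^{n-1}c_n$. Put
$$\lambda_k:=2^{k^2},\quad r_k:=\lambda_k^{-p/n},\quad x_k:=2^{-k}e_1,\quad Z_k:=x_k+r_kZ,\quad\O:=P_0\cup\bigcup_{k\ge k_0}Z_k.$$
Here $k_0\ge2$ is so large that the bases of the teeth $Z_k$ are disjoint and lie well inside the top face of $P_0$. The top of $\O$ is the graph of an $N$-Lipschitz function, which is differentiable at $0$ because $2^kr_k\to0$. Up to a null set, $\O$ is the disjoint union of $P_0$ and the cells $x_k+r_kZ^i$. Inequality \eqref{korn} holds on each of them.

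Let $\vartheta(t):=\min\{1,\dist(\log_2t,\{1,4,9,\dots\})\}$ and $\vartheta(0):=1$. Let $\cR$ be the complete ring generated by $\cS$ and $\vartheta(|\cdot|)$. It is rotation invariant, and its elements satisfy \eqref{uc} because $\vartheta(t)$ is a Lipschitz function of $\log(1+t)$. Define $v\in\Upsilon^p_\cR$ by
$$v(s):=K|\sym s|^p+K\vartheta(|s|)|s|^p-|s|^p.$$

\smallskip\noindent{\it Step 2: a concentration with negative energy.} Let $A$ be a skew-symmetric matrix with $|A|=1$, and let $U(y):=\min\{y_n,1\}Ay$ on $Z$. Put $w_k:=r_k\lambda_kU((\cdot-x_k)/r_k)$ on $Z_k$ and $w_k:=0$ elsewhere. This sequence shrinks to $0$. On the lowest cell of $Z_k$ we have $|\nabla w_k|\le4\lambda_k$. On the other cells $\nabla w_k=\lambda_kA$, and $v(\lambda_kA)=-\lambda_k^p$. Hence
\begin{equation}\label{neg}
\int_\O v(\nabla w_k)\,\md y\le c_n\big(2^n4^pK-(N-1)\big)<0.
\end{equation}
A subsequence produces $\pi\in\cC_0$ with $\A{\pi,v_0}<0$.

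\smallskip\noindent{\it Step 3: small concentrations have nonnegative energy.} Let $\{\varphi_j\}$ shrink to $0$, let $\|\nabla\varphi_j\|_p^p\le t$, and write $F:=|\nabla\varphi_j|$. We split a cell $P\subset Z_k$ into the sets where $F\le2\lambda_{k-1}$, where $2\lambda_{k-1}<F<\lambda_k/2$, and where $F\ge\lambda_k/2$. On the second set $\vartheta(F)=1$, and on the third one $F\le(2/\lambda_k)^{p-1}F^p$. By H\"older's inequality and $\lambda_k^p|P|\ge c_n$,
$$|P|^{1-p}\Big(\int_PF\,\md y\Big)^p\le3^{p-1}\Big(|P|(2\lambda_{k-1})^p+\int_P\vartheta(F)F^p\,\md y+Ct^{p-1}\int_PF^p\,\md y\Big).$$
Over the cells of $Z_k$, the terms $|P|(2\lambda_{k-1})^p$ add up to $2^p|Z|(\lambda_{k-1}/\lambda_k)^p$, which is summable in $k$. The support of $\varphi_j$ meets only teeth with $k\ge k(j)$, where $k(j)\to\infty$. Also $\int_{P_0}F\,\md y\to0$. Summing \eqref{korn} over $P_0$ and the cells which meet the support, we get
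$$\int_\O F^p\,\md y\le\frac K3\int_\O\big(|\sym\nabla\varphi_j|^p+\vartheta(F)F^p\big)\md y+C't^{p-1}\int_\O F^p\,\md y+o(1).$$
If $C't^{p-1}\le2/3$, this gives $\liminf_j\int_\O v(\nabla\varphi_j)\,\md y\ge0$. By Lemma~\ref{dual}(a), $\A{\rho,v_0}\ge0$ for every $\rho\in\cC_0$ of sufficiently small mass.

\smallskip\noindent{\it Step 4: conclusion.} Put $\hat\nu_0:=\pi/|\pi|$ and $\hat\nu_x:=\delta_0$ for $x\ne0$. All pairs $(\mathcal L^n+t\delta_0,\hat\nu)$ belong to $\DM$ by \cite[Theorem~2]{krro}. For $t=0$ and $t=t_1:=|\pi|$ they are generated by the zero sequence and by $\{\nabla w_k\}$. For small $t>0$ we have $t\hat\nu_0\notin\cC_0$ by Steps 2 and 3, so the pair is not in $\GDM$ by Propositions~\ref{nec1} and \ref{nec2}. This proves (a).

For (b) take $f(s):=K|\sym s|^p-|s|^p$. Inequality \eqref{korn} on the cubes $RP_0$, $R\to\infty$, gives $\int_{\{y_n<0\}}f(\nabla\varphi)\,\md y\ge0$ for all $\varphi\in C_c^\infty(\R^n)$. So $f$ is quasiconvex at the boundary at zero with respect to $e_n$. But $f\le v$, so by \eqref{neg} the measure generated by $\{\nabla w_k\}$ violates the inequality for $f$ at $0$.
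\end{pf}

\begin{pf}[Proof of Theorem~\ref{full}]
If (i)--(iii) hold, then $\sigma(\{x\})\hat\nu_x\in\cC_x$ at every atom by Lemma~\ref{dual}(c), Proposition~\ref{bubbles}, and Lemma~\ref{semi}. So Proposition~\ref{suff} applies.

Conversely, let $(\sigma,\hat\nu)\in\GDM$. Conditions (i) and (ii) follow from Theorem~\ref{main}(b), since interior points are conical. At an atom $x\in\partial\O$ we have $\sigma(\{x\})\hat\nu_x\in\cC_x$ by Propositions~\ref{nec1} and \ref{nec2}. Call a nonzero $\pi\in\cC_x$ {\it indecomposable} if it is not a sum of two nonzero elements of $\cC_x$. By Lemma~\ref{khin} in the Appendix, (iii) follows if we show that every indecomposable $\pi$ is a bubble. We do this by a concentration-compactness argument in the spirit of Lions \cite{lions}.

Let $\{w_k\}$ produce $\pi$ and vanish outside $B(x,\delta_k)$, $\delta_k\to0$. Put $\kappa_k:=\chi_\O|\nabla w_k|^p\mathcal L^n$. Indecomposability has the following consequence.
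\begin{equation}\label{nosplit}
\begin{array}{l}
\mbox{Along no subsequence are there sets $E_k$ with $\Delta(\chi_{E_k}\nabla w_k)\to0$}\\
\mbox{such that both $\kappa_k(E_k)$ and $\kappa_k(\O\setminus E_k)$ stay away from zero.}
\end{array}
\end{equation}
Indeed, $\Delta(\chi_{\O\setminus E_k}\nabla w_k)\to0$ would follow, and $[\nabla w_k]=[\chi_{E_k}\nabla w_k]+[\chi_{\O\setminus E_k}\nabla w_k]$ would decompose $\pi$ in the limit.

Let $g_k$ be measurable real functions and let $c_k$ be a median of $g_k$ with respect to $\kappa_k$. We call $\{g_k\}$ {\it tight} if $\limsup_k\kappa_k(\{|g_k-c_k|>R\})\to0$ as $R\to\infty$. If it is not tight, then along a subsequence there is a {\it separating interval} $(b_k,b_k+R_k)$: this means that $R_k\to\infty$ and that $\kappa_k(\{g_k\le b_k\})$ and $\kappa_k(\{g_k\ge b_k+R_k\})$ stay away from zero. One can take $c_k$ as one of its end points. Below, $O_a$ refers to Lemma~\ref{trunc} for $w=w_k$.

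\smallskip\noindent{\it Step 1: there is only one amplitude.} Take $g_k:=\log M|\nabla w_k|$ and suppose that there are separating intervals. By \eqref{t1} they contain points $\log a_k$ with $a_k^p|O_{a_k}|\le C/R_k\to0$. We have $a_k\to\infty$, because
\begin{equation}\label{low}
\kappa_k(\O\setminus O_a)\le a^p|B(x,\delta_k)|\quad\mbox{for all }a>0.
\end{equation}
By \eqref{t2}, testing with $w_k-w_k^{a_k}$ shows that $\Delta(\chi_{O_{a_k}}\nabla w_k)\to0$. This contradicts \eqref{nosplit}. So $\{g_k\}$ is tight. Put $\lambda_k:=e^{c_k}$ and $r_k:=\lambda_k^{-p/n}$. By \eqref{low}, $\lambda_k\to\infty$.

\smallskip\noindent{\it Step 2: there is only one location.} Take $g_k(y):=y_i/r_k$ for a fixed $1\le i\le n$, and suppose that there are separating intervals of length $R_k$. Then $r_kR_k\le2\delta_k$. By \eqref{t1} choose
$$a_k\in\big[\lambda_kR_k^{-n/(4p)},\,\lambda_kR_k^{-n/(8p)}\big]\quad\mbox{with}\quad a_k^p|O_{a_k}|\to0,$$
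and put $\tilde w_k:=w_k-w_k^{a_k}$. Since $a_k/\lambda_k\to0$, Step 1 gives $\kappa_k(\O\setminus O_{a_k})\to0$. So \eqref{t2} yields
$$\|\nabla\tilde w_k-\nabla w_k\|_{L^p(\O)}\to0,\qquad\|\tilde w_k\|_p\le Ca_k^{-p/n}\le Cr_kR_k^{1/4}\to0.$$
The separating interval contains $\lfloor R_k^{1/2}\rfloor$ disjoint open intervals of length $R_k^{1/2}$. One of them, $I_k$, satisfies $\kappa_k(\{g_k\in I_k\})\to0$. Let $\zeta_k$ be the function of $g_k$ which rises linearly from $0$ to $1$ across $I_k$ and is constant on either side. Then $\|\tilde w_k\otimes\nabla\zeta_k\|_p\le CR_k^{-1/4}$. Testing with $\zeta_k\tilde w_k$ shows that $\Delta(\chi_{\{\zeta_k=1\}}\nabla w_k)\to0$, which contradicts \eqref{nosplit}.

Hence all $n$ sequences $\{y_i/r_k\}$ are tight. Let $x_k$ be $r_k$ times the vector of their medians. Then $x_k\to x$.

\smallskip\noindent{\it Step 3: the bubble.} Put $U_k(y):=w_k(x_k+r_ky)/(r_k\lambda_k)$. Then $\{\nabla U_k\}$ is bounded in $L^p(\R^n)$. Pass to a subsequence such that $(x_k,r_k)$ defines a blow-up $(D,\Gamma)$ and $\{\nabla U_k\}$ generates a gradient Young measure $\tilde\nu$ on $\R^n$. Let $\gamma^k$ be the image of $\chi_{D_k}|\nabla U_k|^p\mathcal L^n$ under the map $y\mapsto(\nabla U_k(y),\lambda_k\nabla U_k(y))$. It is carried by $\Gamma_k$.

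By Step 1 and $|\nabla w_k|\le M|\nabla w_k|$, the measures $\gamma^k$ are tight on $\M\times X$. So a subsequence converges to a measure $\gamma$ carried by $\Gamma$. The second marginals of $\gamma^k$ and $[\nabla w_k]$ coincide, and hence the second marginal of $\gamma$ is $\pi$. By Step 2, the measures $\chi_{D_k}|\nabla U_k|^p\mathcal L^n$ are tight on $\R^n$. Therefore, for $f\in C_c(\M)$,
$$\int_{D_k}f(\nabla U_k)|\nabla U_k|^p\,\md y\to\int_D\A{\tilde\nu_y,f|\cdot|^p}\,\md y.$$
This identifies the first marginal of $\gamma$, and $\pi$ is a bubble.
\end{pf}

\appendix
\section{Appendix}

The following lemma adapts Khinchin's factorization of probability laws; see \cite{kendall} for its abstract form.

\begin{lemma}\label{khin}
Every $\pi\in\cC_x$ can be written as $\pi^0+\sum_j\beta_j$, with at most countably many indecomposable $\beta_j\in\cC_x$ and with $\pi^0\in\cC_x$ such that $\A{\pi^0,v_0}\ge0$ for all $v\in\cQ(x)$.
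\end{lemma}

\begin{pf}
Call $\rho$ a summand of $\pi$ if $\rho$ and $\pi-\rho$ lie in $\cC_x$. By Lemma~\ref{semi}, the summands of $\pi$ form a compact set, and a summand of a summand is a summand.

As long as $\pi-\sum_{i<j}\beta_i$ has indecomposable summands, let $\beta_j$ be one whose mass is at least half of the supremum of their masses. Put $\pi^0:=\pi-\sum_j\beta_j$. This measure lies in $\cC_x$ and is a summand of all the remainders. It has no indecomposable summand: either the process stops, or $|\beta_j|\to0$.

Let $\rho$ be a nonzero summand of $\pi^0$. Splitting repeatedly and keeping the smaller part, we see that $\rho$ has nonzero summands of arbitrarily small mass. Among the summands of $\rho$ of mass at most $|\rho|/2$ choose one, $\rho'$, of maximal mass. Then $|\rho'|=|\rho|/2$, since otherwise we could add a small summand of $\rho-\rho'$.

Hence, if $\pi^0\ne0$, it is for every $l$ a sum of $2^l$ elements of $\cC_x$ of equal mass. For $v\in\cQ(x)$, Lemma~\ref{dual}(b) gives $\A{\pi^0,v_0}\ge2^le_v(x,2^{-l}|\pi^0|)\to0$.
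\end{pf}

Finally, we show that no pointwise characterization is possible on general open sets, even for $\cR=\cS$, if convergence in $L^p$ is not required of the generating sequences.

\begin{example}\label{book}\rm
Let $n=3$, $m=2$, $I_k:=(4^{-k},2\cdot4^{-k})$, and
$$\O:=\big((-1,0)\times(0,1)^2\big)\cup\bigcup_{k\ge1}\big([0,1)\times(0,1)\times I_k\big).$$
Take $U\in C_c^\infty((0,1)^2;\R^2)$ whose gradient is a fixed nonzero skew-symmetric matrix on a disc $\omega\Subset(0,1)^2$. Put $u_k:=|I_k|^{-1/p}U(x_1,x_2)$ on the $k$-th page of $\O$ and $u_k:=0$ elsewhere. This sequence is bounded in $W^{1,p}(\O)$. Its gradients generate $\nu_x=\delta_0$ and a concentration measure $\mu$ over $(0,1)^2\times\{0\}$.

Let $\mu'\ne0$ be the restriction of $\mu$ to the points over a smaller closed disc in $\omega$. It satisfies every pointwise condition on $\pi_x$ which $\mu$ satisfies. Suppose that a sequence $\{\nabla w_k\}$ generates $\nu_x=\delta_0$ and $\mu'$, and let $\nabla'$ be the gradient in $(x_1,x_2)$. Korn's inequality on the squares $(0,1)^2\times\{x_3\}$, integrated over $x_3\in\bigcup_jI_j$, gives
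$$\int_{\O\cap\{x_1>0\}}|\nabla'w_k|^p\,\md x\le C\int_\O|\sym\nabla'w_k|^p\,\md x+C\int_{\O\setminus(\omega\times\R)}|\nabla'w_k|^p\,\md x.$$
The right-hand side tends to zero and the left-hand side tends to $|\mu'|>0$, a contradiction.
\end{example}

\end{document}
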